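\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\otp}{otp}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\rest}{{\restriction}}
\newcommand{\concat}{{}^\smallfrown}

\begin{document}

\title[Non-Distributivity of Tree Forcings]{Non-Distributivity of Perfect Tree Forcings Without Cardinal Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Mildenberger answered a question of Dobrinen, Hathaway and Prikry by proving that the perfect tree forcing $\bP_\kappa$ and its Miller and Laver variants are not $(\lambda,2)$-distributive when $\kappa$ is a singular $\lambda$-strong limit of uncountable cofinality $\lambda$. We give a short proof that needs no hypothesis on cardinal arithmetic and no analysis of splitting. It uses only that the trees are closed under countable increasing unions and have an infinite level.
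\end{abstract}

\maketitle

\section{Introduction and Background}

A forcing is $(\lambda,\nu)$-distributive if it adds no function from $\lambda$ to $\nu$. In answer to a question of Solovay on first failures of distributivity, Prikry showed that for a singular $\omega$-strong limit $\kappa$ of countable cofinality, the perfect tree forcing $\bP_\kappa$ is $(\omega,\nu)$-distributive exactly for $\nu<\kappa$. Here $\kappa$ is a \emph{$\lambda$-strong limit} if $\tau^\lambda<\kappa$ for all $\tau<\kappa$. Dobrinen, Hathaway and Prikry \cite{DHP} asked about the analog in uncountable cofinality $\lambda$. Levine and Mildenberger \cite[Theorem 3.1]{LM} showed that for a singular $\lambda$-strong limit of cofinality $\lambda>\omega$, even $(\lambda,2)$-distributivity fails, for every perfect version of the forcing. This is the theorem that we reprove.

As in \cite{LM}, we color nodes and read the colors along the generic branch. The coloring in \cite{LM} rests on a perfect subtree theorem, a count of branches in the style of Silver's theorem, and a Bernstein construction against an enumeration of all perfect trees of a given height.\footnote{Our references are to the 2021 arXiv version. The enumeration there uses the equation $2^\delta=\prod_{\beta<\alpha}\kappa_\beta$, where $\delta=\sup_{\beta<\alpha}\kappa_\beta$. This holds for club many $\alpha$ if $\kappa$ is a strong limit. For a $\lambda$-strong limit it can fail for all large $\alpha$: add $\kappa^+$ Cohen subsets of $\lambda^+$ to a model of $\mathsf{GCH}$. The present proof covers this case as well.} We count neither trees nor branches. Instead, well-foundedness gives a condition whose levels cannot be made eventually smaller, and below it we apply one elementary coloring lemma twice.

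The ingredients have classical sources. The well-foundedness is the one behind the Galvin--Hajnal rank \cite{GH}. Coloring a sequence by the stationary set that contains its supremum, or its rank in an unbounded chain, is a familiar device from Namba forcing and pcf theory. Playing against many strategies at once is the standard way to prove partition theorems for Namba trees (see \cite{RS} and \cite[Chapter XI]{Sh}).

The proof is in Section~\ref{main-sec}. Section~\ref{extra-sec} contains two supplements on which it does not depend: a still more elementary argument for $\bP_\kappa$ itself, and the pre-perfect case.

\subsection{Trees and Tree Forcings}

Throughout, $\lambda$ is a regular uncountable cardinal. A \emph{tree} is a non-empty set $p$ of sequences of ordinals, each of length less than $\lambda$, that is closed under initial segments. We write $\sqsubseteq$ for the initial segment relation, $p(\alpha)$ for the set of nodes of length $\alpha$, and $p\rest t$ for the set of nodes comparable with $t$. A tree is \emph{$\sigma$-closed} if it contains the union of each increasing $\omega$-sequence of its nodes.

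\begin{definition}
A \emph{tree forcing of height $\lambda$} is a non-empty set $\bP$ of trees, ordered by inclusion, such that whenever $t\in p\in\bP$, we have $p\rest t\in\bP$ and $t$ has extensions in $p$ of every length in $[\dom(t),\lambda)$.
\end{definition}

For a condition $p$, the size of $p(\alpha)$ is therefore non-decreasing in $\alpha$.

The examples of interest come from an increasing sequence $\langle\kappa_\alpha\mid\alpha<\lambda\rangle$ of regular cardinals with supremum $\kappa>\lambda$. A tree $p\subseteq\bigcup_{\alpha<\lambda}\prod_{\beta<\alpha}\kappa_\beta$ is \emph{ever-branching} if for each $\alpha<\lambda$, every node has an extension with at least $\kappa_\alpha$ immediate successors. It is \emph{perfect} if it is also closed under increasing unions of length less than $\lambda$. The forcing $\bP_\kappa$ consists of all perfect trees. The other \emph{perfect versions} in \cite{LM} impose further demands: that all nodes above the stem split fully (Laver rather than Miller trees), that limits of splitting nodes split, or that splitting be into stationary sets or supersets of clubs. All of these demands pass from $p$ to $p\rest t$. So every perfect version is a tree forcing of height $\lambda$ whose conditions are $\sigma$-closed trees with an infinite level.

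\subsection{Distributivity and Colorings}

In a tree forcing, the conditions with a single node on a given level are dense. Hence a generic filter $G$ determines a \emph{generic branch} $g$ of length $\lambda$ through all trees in $G$, and $p\rest t$ forces $t\sqsubseteq g$.

\begin{observation}\label{homog}
Suppose that $p$ forces every subset of $\lambda$ to be in $V$, and let $d\colon p\to2^\lambda$. Then there is $q\le p$ such that $d$ is constant on each level of $q$.
\end{observation}

\begin{proof}
The sequence $\langle d(g\rest\alpha)\mid\alpha<\lambda\rangle$ is coded by a subset of $\lambda\times\lambda$, so some $q\le p$ forces it to equal some $h\in V$. For $t\in q(\alpha)$, the condition $q\rest t$ shows that $d(t)=h(\alpha)$.
\end{proof}

We quote two textbook facts.

\begin{fact}[{\cite[Chapter 8]{Jech}}]\label{split}
If $b$ is a regular uncountable cardinal, then $\{\xi<b\mid\cf(\xi)=\omega\}$ is a union of $b$ pairwise disjoint stationary sets.
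\end{fact}

\begin{fact}[Gale--Stewart \cite{GS}]\label{det}
A two-player game of perfect information and length $\omega$, with moves from any set, is determined if player II wins exactly when she never runs out of legal moves.
\end{fact}

\section{The Failure of $(\lambda,2)$-Distributivity}\label{main-sec}

\begin{theorem}\label{main}
Let $\bP$ be a tree forcing of height $\lambda$ whose conditions are $\sigma$-closed trees with an infinite level. Then $\bP$ forces that there is a new subset of $\lambda$.

In particular, if $\kappa$ is any singular cardinal of cofinality $\lambda>\omega$, then no perfect version of $\bP_\kappa$ is $(\lambda,2)$-distributive.
\end{theorem}

We need one lemma. Let $\Pi=\prod_{n<\omega}\theta_n$. Call $\sigma\colon\Pi\to\Pi$ a \emph{reply} if, for all $x$ and $n$, the value $\sigma(x)(n)$ is at least $x(n)$ and depends only on $x\rest(n+1)$.

\begin{lemma}\label{color}
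Let $\mu>\omega$ and $\theta_n\ge\mu$, $n<\omega$, be regular cardinals. There is $c\colon\Pi\to\mu$ such that $c\circ\sigma$ is onto $\mu$ for every reply $\sigma$. If $\theta_n=\mu$ for all $n$, we can arrange that for some $\pi\colon\mu\to\mu$ we have $c(y)=\pi(\sup_ny(n))$ for all strictly increasing $y$.
\end{lemma}

\begin{proof}
Let $\le^*$ denote eventual domination. Build a strictly increasing chain in $(\Pi,\le^*)$ until it has no upper bound, and pass to a cofinal subsequence $\langle f_\xi\mid\xi<b\rangle$ of least length. Then $b$ is regular and $b\ge\mu$, since fewer than $\mu$ functions have a pointwise bound. By Fact~\ref{split}, fix $\pi\colon b\to\mu$ that takes each value on a stationary set of ordinals of cofinality $\omega$. Put
\[
\rk(y)=\min\{\xi<b\mid f_\xi\not\le^*y\}\qquad\text{and}\qquad c(y)=\pi(\rk(y)).
\]
If all $\theta_n$ equal $\mu$, use the chain of constant functions, so that the rank of a strictly increasing sequence is its supremum.

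Let $\sigma$ be a reply and let $i<\mu$. For finite $F\subseteq b\times\omega$, define $x_F\in\Pi$ by
\[
x_F(n)=\sup\{f_\eta(n)\mid(\eta,m)\in F,\ m<n\}.
\]
For club many $\xi<b$ we have $\rk(\sigma(x_F))<\xi$ for all finite $F\subseteq\xi\times\omega$. Take such a $\xi$ of cofinality $\omega$ with $\pi(\xi)=i$, and let $\langle\eta_k\mid k<\omega\rangle$ be cofinal in $\xi$. Choose $n_0<n_1<\cdots$ so that
\[
\sigma(x_{F_k})(n_k)<f_\xi(n_k),\qquad\text{where }F_k=\{(\eta_j,n_j)\mid j<k\}.
\]
This is possible because $\rk(\sigma(x_{F_k}))<\xi$ implies $f_\xi\not\le^*\sigma(x_{F_k})$.

Let $x$ be the pointwise limit of the $x_{F_k}$. It agrees with $x_{F_k}$ on $n_k+1$, so $\sigma(x)(n_k)<f_\xi(n_k)$ for all $k$. On the other hand, $f_{\eta_k}\le^*x\le\sigma(x)$ for all $k$. Hence $\rk(\sigma(x))=\xi$ and $c(\sigma(x))=i$.
\end{proof}

With the lemma in hand we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
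Suppose that $p_0$ forces every subset of $\lambda$ to be in $V$. Let $\mu=(2^\lambda)^+$. We will find $q\le p_0$ that collapses $\mu$ to $\lambda$.

\medskip

\textbf{Step 1: Minimizing the levels.} There is $p\le p_0$ such that every $r\le p$ satisfies $|r(\alpha)|=|p(\alpha)|$ for unboundedly many $\alpha<\lambda$. Otherwise we could choose $p_0\ge p_1\ge\cdots$ with $|p_{n+1}(\alpha)|<|p_n(\alpha)|$ for all large $\alpha$. Since $\cf(\lambda)>\omega$, a single $\alpha$ would give an infinite descending sequence of cardinals.

For each infinite level $p(\alpha)$, let $\theta_\alpha=\cf(|p(\alpha)|)$ and partition $p(\alpha)$ into $\theta_\alpha$ pieces of size less than $|p(\alpha)|$. Let $e(t)<\theta_\alpha$ be the index of the piece containing $t$. Put $L=\{\alpha\mid\theta_\alpha\ge\mu\}$. By Observation~\ref{homog}, there is $q\le p$ such that $e$ is constant on $q(\alpha)$ whenever $\theta_\alpha\le2^\lambda$. At these levels $|q(\alpha)|<|p(\alpha)|$. So the choice of $p$ gives:
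\begin{itemize}
\item[$(*)$] For every $r\le q$ there are unboundedly many $\alpha\in L$ such that $e[r(\alpha)]$ is unbounded in $\theta_\alpha$.
\end{itemize}

\medskip

\textbf{Step 2: An unbounded coloring.} Let $\cA$ be the set of strictly increasing sequences $A=\langle a_n\mid n<\omega\rangle$ in $L$, and note that $|\cA|<\mu$. For $A\in\cA$, let $c_A\colon\prod_n\theta_{a_n}\to\mu$ be given by Lemma~\ref{color}. Define $u\colon q\to\mu$ by
\[
u(t)=\sup\bigl\{c_A(\langle e(t\rest a_n)\mid n<\omega\rangle)\bigm|A\in\cA,\ \textstyle\sup_na_n\le\dom(t)\bigr\}.
\]
Then $s\sqsubseteq t$ implies $u(s)\le u(t)$. We claim that $u[r]$ is unbounded in $\mu$ for every $r\le q$.

For $A\in\cA$ consider the following game, starting from $t_{-1}=\emptyset$. In round $n$, player I plays $x(n)<\theta_{a_n}$, and player II must play $t_n\in r(a_n)$ with $t_n\sqsupseteq t_{n-1}$ and $e(t_n)\ge x(n)$. She wins if she can always do so.

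Suppose that I has a winning strategy $\tau_A$ for every $A$. We choose $a_n$ and $t_n$ recursively so that $t_0,\dots,t_n$ are legal answers to $\tau_A$ for all $A$ that begin with $a_0,\dots,a_n$. At stage $n$, take $a_n>\dom(t_{n-1})$ as in $(*)$ for $r\rest t_{n-1}$. The next moves of the relevant strategies are bounded in $\theta_{a_n}$, because $|\cA|<\theta_{a_n}$, so one node $t_n$ answers them all. For the resulting sequence $A$ we have defeated $\tau_A$, which is absurd.

By Fact~\ref{det}, II has a winning strategy for some $A$. If $t_n$ are her answers to the moves $x(n)$, then $\sigma(x)=\langle e(t_n)\mid n<\omega\rangle$ defines a reply. Moreover, $t=\bigcup_nt_n$ is in $r$ and $u(t)\ge c_A(\sigma(x))$. Since $c_A\circ\sigma$ is onto $\mu$, the claim follows.

\medskip

\textbf{Step 3: The collapse.} Take $\pi\colon\mu\to\mu$ from the last clause of Lemma~\ref{color}, and for $t\in q$ let
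\[
d(t)=\pi(\sup\{u(s)\mid s\sqsubset t\}).
\]
Let $r\le q$. Given $x\colon\omega\to\mu$, put $t_{-1}=\emptyset$ and let $t_n$ be the first extension of $t_{n-1}$, in a fixed well-ordering of $r$, with $u(t_n)>\max(x(n),u(t_{n-1}))$. It exists by Step 2 applied to $r\rest t_{n-1}$. Then $\sigma(x)=\langle u(t_n)\mid n<\omega\rangle$ defines a reply whose values are strictly increasing sequences. The node $t=\bigcup_nt_n$ is in $r$, and $d(t)=\pi(\sup_n\sigma(x)(n))$. By Lemma~\ref{color}, $d[r]=\mu$.

By density, $q$ forces that $\alpha\mapsto d(g\rest\alpha)$ maps $\lambda$ onto $\mu$. The extension then contains a well-ordering of $\lambda$ of type $\mu$. This is a subset of $\lambda\times\lambda$ that is not in $V$, contrary to the choice of $p_0$.
\end{proof}

\section{Two Supplements}\label{extra-sec}

In this section $\kappa$ is any singular cardinal of cofinality $\lambda$.

\subsection{A Shortcut for $\bP_\kappa$}

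When all perfect trees are conditions, a new function from $\lambda$ to $\omega$ can be found by pruning alone. We use the descending labels of Balcar and Simon \cite{BS}, which were adapted to trees in \cite[Section 4]{LM} to refute $\omega$-distributivity.

A \emph{turn} of $p$ is an immediate successor in $p$ of a splitting node of $p$. A set $E$ is \emph{rich} in $p$ if for all $s\in p$ and $\alpha<\lambda$, some $t\sqsupseteq s$ has at least $\kappa_\alpha$ immediate successors in $E\cap p$. In this case some $q\le p$ has all of its turns in $E$. Indeed, start with the root. At stage $\alpha<\lambda$, extend each current node to one such $t$ and replace it by the immediate successors of $t$ in $E\cap p$. At limit stages take the unions of all chains running through the earlier stages. The initial segments of the nodes so obtained form $q$. We draw two consequences.

\smallskip

(a) \emph{For $h\colon\lambda\to\omega$ and $p\in\bP_\kappa$, there is $q\le p$ such that $h$ is constant on the lengths of the splitting nodes of $q$.} It suffices to find $s\in p$ and $n$ such that $\{t\concat\langle\xi\rangle\in p\mid h(\dom(t))=n\}$ is rich in $p\rest s$. If there are none, choose $s_0\sqsubseteq s_1\sqsubseteq\cdots$ in $p$ and $\alpha_n<\lambda$ such that every $t\sqsupseteq s_n$ with $h(\dom(t))=n$ has fewer than $\kappa_{\alpha_n}$ immediate successors in $p$. As $\sup_n\alpha_n<\lambda$, the tree $p$ is not ever-branching above $\bigcup_ns_n$.

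\smallskip

(b) \emph{Let $\rho_p(t\concat\langle\xi\rangle)=\otp\{\eta<\xi\mid t\concat\langle\eta\rangle\in p\}$. Densely many $q\le p$ satisfy $\rho_q(v)<\rho_p(v)$ at every turn $v$ of $q$.} Given $r\le p$, the nodes at which $\rho_r$ is a successor ordinal form a rich set in $r$. Let $q\le r$ have its turns in this set. If $v$ is a turn of $q$ and $\rho_r(v)=i+1$, then $\rho_q(v)\le i<\rho_p(v)$.

\begin{proof}[Second proof of Theorem~\ref{main} for $\bP_\kappa$]
In $V[G]$, choose $p_0\ge p_1\ge\cdots$ in $G$, each related to its predecessor as in (b). For $\alpha<\lambda$, the node $g\rest\alpha$ cannot split in every $p_n$, since the ordinals $\rho_{p_n}(g\rest(\alpha+1))$ would then decrease forever. Let $h(\alpha)$ be the least $n$ such that $g\rest\alpha$ does not split in $p_n$.

If $h\in V$, then by (a) there are $q\in G$ and $n$ such that $h$ has value $n$ at the length of every splitting node of $q$. Take $r\in G$ below $q$ and $p_n$. The first splitting node of $r$ has the form $g\rest\alpha$. It splits in $q$, so $h(\alpha)=n$. It also splits in $p_n$, which contradicts the definition of $h$.
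\end{proof}

\subsection{The Pre-Perfect Case}

An ever-branching tree is \emph{pre-perfect} if each node lies on a branch of length $\lambda$. Replacing perfect by pre-perfect in the Miller and Laver forcings, with any of the three kinds of splitting, gives the \emph{pre-perfect versions}. Their trees need not be $\sigma$-closed, and they are treated separately in \cite[Section 5.1]{LM}. As there, we pass to a thin subtree. Observation~\ref{homog} then suffices.

\begin{proposition}
Every pre-perfect version forces that there is a new subset of $\lambda$.
\end{proposition}

\begin{proof}
Suppose that $p$ forces the opposite. Let $q_0$ consist of the nodes on one cofinal branch of $p$. Obtain $q_{n+1}$ from $q_n$ by adding, for each $t\in q_n$, one cofinal branch of $p$ through each immediate successor of $t$ in $p$, and at most $\lambda$ further cofinal branches through extensions of $t$ that witness the splitting requirements on $p$. Every node of $q=\bigcup_nq_n$ has the same immediate successors in $q$ as in $p$, and $q$ is a condition.

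Only nodes $t$ of length less than $\alpha$ contribute new nodes of length at most $\alpha$. By induction on $n$, the tree $q_n$ therefore has at most $\lambda+\sup_{\beta<\alpha}\kappa_\beta$ nodes of length at most $\alpha$. So for limit $\alpha$ we can partition $q(\alpha)$ into sets $X_{\alpha,\beta}$, $\beta<\alpha$, with $|X_{\alpha,\beta}|\le\lambda+\kappa_\beta$. Observation~\ref{homog} gives $r\le q$ and a regressive $h$ with $r(\alpha)\subseteq X_{\alpha,h(\alpha)}$ for all limit $\alpha$. By Fodor's lemma, $h$ takes some value $\beta$ unboundedly often. Then every level of $r$ has size at most $\lambda+\kappa_\beta<\kappa$, so $r$ is not ever-branching.
\end{proof}

\section{Further Directions}

Bernstein sets are also used in \cite{LM} to collapse $\kappa$ to $\lambda$. Our Steps 2 and 3 collapse any regular $\mu>2^\lambda$ for which $(*)$ can be arranged, but Step 1 arranges it only for $(2^\lambda)^+$, and only within a proof by contradiction. We leave open the following.

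\begin{problem}
Is it provable in $\mathsf{ZFC}$ that $\bP_\kappa$ adds a surjection from $\cf(\kappa)$ onto $\kappa$ for every singular $\kappa$ of uncountable cofinality?
\end{problem}

\end{document}
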